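\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\CCC{\mathcal{C}}
\def\FFF{\mathcal{F}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\area{\operatorname{Area}}
\def\inte{\operatorname{int}}

\title{Quadrangulations and staircases in hyperelliptic components\\
{\normalsize Short proofs of the theorems of Delecroix and Ulcigrai}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the theorems of V.~Delecroix and C.~Ulcigrai on diagonal changes in hyperelliptic components: quadrangulations exist, they contain a well slanted staircase, and staircase moves produce exactly the geometric best approximations. The staircase is found by counting regions on a sphere. The arguments take place on the given surface and its quotient, with no deformation in the stratum, no surgery and no induction over smaller surfaces.
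\end{abstract}

\tableofcontents

\section{Introduction}
Diagonal changes were introduced by V.~Delecroix and C.~Ulcigrai in~\cite{DU} as an analogue in higher genus of the additive continued fraction algorithm. We recall the definitions in~\S\ref{subsec:def} and state their main theorems in~\S\ref{subsec:results}. In~\S\ref{subsec:comparison} we explain which steps of the known proofs are avoided here and which ideas are borrowed.

\subsection{Diagonal changes on translation surfaces}\label{subsec:def}

\paragraph{Saddle connections and bundles.}
Let $X$ be a compact connected translation surface, with a finite non-empty set of singularities $\Sigma$ whose cone angles add up to $2\pi k$. A \emph{saddle connection} is a straight segment that meets $\Sigma$ exactly at its endpoints. We use two classical facts (see~\cite{Keane} and~\cite{MT}).
\begin{itemize}
\item \emph{Discreteness.} Only finitely many saddle connections have length less than a given bound.
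\item \emph{Minimality.} In a direction with no saddle connection, every infinite half-trajectory is dense in $X$.
\end{itemize}
A non-horizontal saddle connection $v$ is always oriented upwards, and $\Re v$, $\Im v$ denote the coordinates of its displacement vector. It is \emph{left-slanted} if $\Re v<0$ and \emph{right-slanted} if $\Re v>0$. To avoid confusion with sides of polygons, we call its two sides in $X$ its \emph{banks}.

There are $k$ upward vertical rays issued from $\Sigma$. The \emph{bundle} $\Gamma_i$ consists of the saddle connections that start at an angle less than $\pi/2$ from the $i$-th ray.

\begin{definition}[best approximation]
A right-slanted $v\in\Gamma_i$ is a \emph{best approximation} if every right-slanted $u\in\Gamma_i$ with $\Im u<\Im v$ satisfies $|\Re u|>|\Re v|$. A left-slanted $v\in\Gamma_i$ is a best approximation if the same holds for every left-slanted $u\in\Gamma_i$.
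\end{definition}

\paragraph{Quadrangulations.}
A \emph{quadrilateral} in $X$ is a planar quadrilateral mapped to $X$ by a local translation which is injective on the interior and sends the vertices, and no other point, to $\Sigma$. By its interior we mean the image of the planar interior. It is \emph{admissible} if its sides are alternately left-slanted and right-slanted. Each corner then contains an odd number of axis directions, hence exactly one, because the angles add up to $2\pi$. So an admissible quadrilateral is convex and has a bottom, a right, a top and a left vertex.

\begin{definition}[quadrangulation]
A \emph{quadrangulation} of $X$ is a tiling of $X$ by admissible quadrilaterals, glued side to side.
\end{definition}

In a quadrangulation $Q$, the $i$-th vertical ray starts in the bottom corner of a unique quadrilateral $q_i$. Its bottom left side $\ell_i$ and its bottom right side $r_i$ form the \emph{wedge} of $q_i$. Its \emph{diagonal} $d_i$ joins the bottom vertex to the top one. All three belong to $\Gamma_i$.

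\paragraph{Staircases and staircase moves.}
Leaving each quadrilateral through its top left side, one runs through a cycle of quadrilaterals glued along their right-slanted sides. Such a cycle is a \emph{left staircase}. \emph{Right staircases} are defined in the same way from the top right sides.

\begin{definition}[staircase move]
A left staircase is \emph{well slanted} if $\Re d_i>0$ for all its quadrilaterals $q_i$. The \emph{staircase move} then replaces each of their wedges $(\ell_i,r_i)$ by $(\ell_i,d_i)$. A right staircase is well slanted if $\Re d_i<0$ for all its quadrilaterals, and the move replaces $(\ell_i,r_i)$ by $(d_i,r_i)$.
\end{definition}

Distinct well slanted staircases share no quadrilateral, so several moves can be made simultaneously.

\subsection{The main theorems}\label{subsec:results}
The hyperelliptic component $\CCC^{hyp}(k)$ consists of the orientation double covers of the quadratic differentials on the sphere in the stratum $\mathcal{Q}(k-2,-1^{k+2})$, where $\Sigma$ is the preimage of the distinguished point of order $k-2$ (see~\cite{KZ}). We only use the following part of this definition.
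\begin{itemize}
\item[(H)] There is an involution $s$ of $X$ with derivative $-\mathrm{Id}$ such that $X/s$ is a sphere $S^2$, and $\Sigma$ is the preimage of a single point $\infty$ under the projection $p:X\to S^2$.
\end{itemize}

We prove the three results below. They are Theorems~1.8, 1.9 and~1.12 of~\cite{DU}, the last one in the more precise form of Theorem~4.1 there. Numbers refer to the arXiv version.

\begin{theorem}\label{thm:quad}
Every surface in $\CCC^{hyp}(k)$ without horizontal or vertical saddle connections has a quadrangulation.
\end{theorem}

\begin{theorem}\label{thm:stair}
If none of the diagonals $d_i$ of a quadrangulation of a surface in $\CCC^{hyp}(k)$ is vertical, then one of its staircases is well slanted.
\end{theorem}

\begin{theorem}\label{thm:best}
Let $X\in\CCC^{hyp}(k)$ have no horizontal or vertical saddle connection. Let $(Q^{(n)})_{n\in\ZZ}$ be quadrangulations of $X$, each obtained from the previous one by one or several simultaneous staircase moves. Then, for every $i$, the sequences $(\ell_i^{(n)})_{n\in\ZZ}$ and $(r_i^{(n)})_{n\in\ZZ}$ list exactly the left-slanted and the right-slanted best approximations in $\Gamma_i$, with repetitions and by increasing imaginary part.
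\end{theorem}

\subsection{Comparison with the proofs in the literature}\label{subsec:comparison}
Theorem~\ref{thm:stair} goes back to S.~Ferenczi and L.~Zamboni~\cite{FZ}, who proved it for interval exchanges by means of their trees of relations (see also~\cite{CFZ}). The proof for quadrangulations in~\cite{DU} has two steps. One first shows that $s$ preserves the quadrangulation, by deforming $X$ to a square-tiled surface and following the involution along the deformation. One then cuts $X$, reglues the pieces into smaller hyperelliptic surfaces and argues by induction on $k$. We replace the first step by an observation valid on any translation surface: a saddle connection homologous to a side is a side (Lemma~\ref{lem:side}). We replace the second by the pigeonhole principle. The count of regions that we use is a form of the tree property of~\cite{FZ} and~\cite[Lemma~3.4]{DU}.

For Theorem~\ref{thm:quad} we keep from~\cite[\S3.2]{DU} the ideas of producing quadrilaterals from rectangles and of adding them in pairs $q$, $s(q)$. There, each pair is cut out and the construction restarts on up to four new surfaces. Here the tiling grows inside $X$, so there are no new surfaces on which to check the hypotheses and no quadrangulations to fit back together. A single planar lemma shows both that $q$ is embedded and that it does not overlap $s(q)$ unless they coincide. This lemma is a special case of F.~Gu\'eritaud's argument for Delaunay cells of maximal squares~\cite[Proposition~2.1]{Gueritaud}, and we include its proof. The separation property in Lemma~\ref{lem:jordan} is well known, see~\cite[Lemma~3.3]{DU}, \cite{Lindsey} and~\cite{NPS}.

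The proof of Theorem~\ref{thm:best} is a condensed version of the arguments of~\cite[Lemma~3.11 and Theorem~4.1]{DU}, arranged to treat both directions of time at once. No result of the papers just mentioned is used without proof. Later accounts of diagonal changes are given by M.~Artigiani~\cite{Artigiani} and N.~Szyfer~\cite{Szyfer}, and an extension to all interval exchanges by S.~Ferenczi~\cite{Ferenczi}.

\subsection{Structure of the paper}
In~\S\ref{subsec:sphere} we describe the image of a saddle connection on the sphere. Theorems~\ref{thm:quad} and~\ref{thm:stair} are then proved, independently of each other, in~\S\ref{subsec:quad} and~\S\ref{subsec:stair}. Theorem~\ref{thm:best} is proved in~\S\ref{sec:best}.

\section{The two existence theorems}\label{sec:existence}
In this section $X$ satisfies (H). We write $s\gamma$ and $sq$ for images under $s$.

\subsection{Saddle connections seen on the sphere}\label{subsec:sphere}

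\begin{lemma}[separation]\label{lem:jordan}
Let $\gamma$ be a non-horizontal saddle connection.
\begin{itemize}
\item[(i)] If $s\gamma=\gamma$, then $s$ exchanges the banks of $\gamma$.
\item[(ii)] If $s\gamma\neq\gamma$, then $p(\gamma)$ is a Jordan curve through $\infty$, and the banks of $\gamma$ project into different components of its complement.
\item[(iii)] Oriented upwards, $\gamma$ and $s\gamma$ have the same class in $H_1(X,\Sigma;\ZZ)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $s\gamma=\gamma$, then $s$ acts near $\gamma$ as the half-turn about its midpoint. This gives (i), and (iii) is trivial. Otherwise $\gamma$ and $s\gamma$ are distinct and parallel, so their interiors are disjoint. Hence $p$ is injective on the interior of $\gamma$ and is a local homeomorphism at its points. Both endpoints go to $\infty$, and (ii) follows. The preimage of one component of $S^2\setminus p(\gamma)$ lies along the left bank of $\gamma$ and, being $s$-invariant, along the right bank of $s\gamma$. Its oriented boundary is therefore $\gamma-s\gamma$.
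\end{proof}

\subsection{Growing a quadrangulation, proof of Theorem~\ref{thm:quad}}\label{subsec:quad}
A \emph{rectangle} in $X$ is a continuous map $f:R\to X$, where $R\subset\CC$ is a closed rectangle with horizontal and vertical sides, which on $\inte R$ avoids $\Sigma$ and is a local translation. We call the points of $f^{-1}(\Sigma)\subset\partial R$ \emph{singular}.

Assume in this subsection that $X$ has no horizontal or vertical saddle connection. Then each closed side of $R$ contains at most one singular point. The rectangle is \emph{maximal} if each side has a singular point in its interior. These four points span a convex quadrilateral $D\subset R$, and we call $f(D)$ a \emph{diamond}.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[fill=gray!20] (1.2,0)--(2.4,0.8)--(0.7,2)--(0,1)--cycle;
\draw (0,0) rectangle (2.4,2);
\draw[dashed] (0,1)--(1.2,1);
\draw[dashed] (1.2,0)--(1.2,2);
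\draw[very thick] (1.2,0)--(0,1);
\node at (0.4,0.33) {$\gamma$};
\foreach \x/\y in {1.2/0,2.4/0.8,0.7/2,0/1} \fill (\x,\y) circle (1.6pt);
\begin{scope}[xshift=5cm,scale=0.85]
\draw[fill=gray!20] (1,0)--(2,0.5)--(0.6,2)--(0,1)--cycle;
\draw[fill=gray!20] (2.4,0.8)--(3,1.8)--(2,2.8)--(1,2.3)--cycle;
\draw (0,0) rectangle (2,2);
\draw (1,0.8) rectangle (3,2.8);
\draw[dashed] (0.5,2.6)--(2.5,0.2);
\node at (0.6,1) {$D$};
\node at (2.4,1.8) {$D'$};
\end{scope}
\end{tikzpicture}
\caption{the proofs of Lemma~\ref{lem:push} (left) and Lemma~\ref{lem:overlap} (right)}
\end{figure}

\begin{lemma}[existence of diamonds]\label{lem:push}
There exists a diamond. If $\gamma$ is a side of a diamond, then on each bank of $\gamma$ there is a diamond having $\gamma$ as a side.
\end{lemma}

\begin{proof}
Any side of a rectangle can be pushed outwards until its interior first contains a singular point. Indeed, by minimality the rays issued from $\Sigma$ in each of the four axis directions cross every transverse open segment. Pushing in turn the four sides of a small square gives a maximal rectangle.

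Now suppose that $\gamma$ is left-slanted and consider its upper bank; the other three cases are mirror images. The maximal rectangle from which $\gamma$ comes contains a rectangle with diagonal $\gamma$. Push the top side of the latter, and then its right side. Each of them has a singular endpoint, hence no other singular point, and so moves by a positive distance. The result is a maximal rectangle whose diamond has $\gamma$ as bottom left side.
\end{proof}

\begin{lemma}[diamonds of equal size]\label{lem:overlap}
A diamond $q$ is an admissible quadrilateral. The diamonds $q$ and $sq$ coincide or have disjoint interiors.
\end{lemma}

\begin{proof}
Let $f:R\to X$ and $f':R'\to X$ be maximal rectangles of the same width and height, with inscribed quadrilaterals $D$ and $D'$. Suppose that $f(z)=f'(z')$ for some $z\in\inte D$ and $z'\in\inte D'$. We claim that the translation taking $z$ to $z'$ identifies $(R,f)$ with $(R',f')$.

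Translate so that $z=z'$. Then $f$ and $f'$ agree near $z$, hence on the convex set $R\cap R'$. Thus no vertex of $D$ lies in $\inte R'$ and no vertex of $D'$ lies in $\inte R$. After rescaling and reflecting the axes, we may write $R=[0,1]^2$ and $R'=R+(a,b)$ with $0\leq a,b<1$. If exactly one of $a,b$ is zero, then $\inte R'$ contains the right or the top vertex of $D$, which is excluded. If both are positive, the line through $(a,1)$ and $(1,b)$ has $R\setminus\inte R'$ in one of its closed half-planes and $R'\setminus\inte R$ in the other. It then separates $\inte D$ from $\inte D'$, although both contain $z$. So $a=b=0$, which proves the claim.

Taking $f'=f$ shows that $f$ is injective on $\inte D$, so that $q=f(D)$ is an admissible quadrilateral. Taking $f'(w)=s(f(-w))$ on $R'=-R$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Call \emph{packing} an $s$-invariant family of diamonds with disjoint interiors. In a packing, no side of a member meets the interior of a member. A packing has at most $k$ members, since each bottom corner contains the beginning of one of the $k$ upward vertical rays. By Lemma~\ref{lem:overlap}, $\{q,sq\}$ is a packing for every diamond $q$.

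Call two members \emph{neighbours} if they are exchanged by $s$ or lie on opposite banks of a common side. Among the packings which are connected for this relation, let $\FFF$ have the most members. Say that a side of a member is \emph{free} if it is not also the side of a member on the other bank. We show that no side is free.

Suppose that the side $\gamma$ of $q\in\FFF$ is free. Then so is $s\gamma$. Moreover $s\gamma\neq\gamma$, since otherwise $sq$ would occupy the other bank. By Lemma~\ref{lem:jordan}, the curve $p(\gamma)$ cuts the sphere into two discs. Its preimage is $\gamma\cup s\gamma$, so the interior of each member of $\FFF$ projects into one of the discs. Neighbours project into the same disc: this is clear if $s$ exchanges them, and otherwise their common side is not free and so has a point outside $\gamma\cup s\gamma$. Hence all members of $\FFF$ project into the same disc as $q$.

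Lemma~\ref{lem:push} gives a diamond $q'$ on the other bank of $\gamma$. The packing $\{q',sq'\}$ has $\gamma$ and $s\gamma$ among its sides, so the common projection of the interiors of $q'$ and $sq'$ misses $p(\gamma)$. It lies in the other disc by Lemma~\ref{lem:jordan}(ii). Thus $\FFF\cup\{q',sq'\}$ is a larger connected packing, a contradiction.

As no side is free, the union of the members of $\FFF$, with $\Sigma$ removed, is open and closed in the connected set $X\setminus\Sigma$. So $\FFF$ is a quadrangulation.
\end{proof}

\subsection{Counting regions, proof of Theorem~\ref{thm:stair}}\label{subsec:stair}
We now allow horizontal and vertical saddle connections. Let $Q$ be a quadrangulation and unroll one of its left staircases in the plane, as in Figure~\ref{fig:strip}. We get a periodic chain of quadrilaterals indexed by $j\in\ZZ$, with bottom, right, top and left vertices $b_j$, $t_j$, $t_{j+1}$ and $b_{j+1}$. The \emph{rungs} $[b_j,t_j]$ are the right-slanted sides. The broken lines through the $b_j$ and through the $t_j$ consist of left-slanted sides, so they are the graphs of two decreasing functions on $\RR$. Every maximal vertical segment in the chain goes from the first graph up to the second. Hence the chain tiles the \emph{strip} between the two graphs.

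If the staircase is well slanted, the move replaces the rungs by the segments $[b_j,t_{j+1}]$. These are right-slanted, so the result is again a quadrangulation. Right staircases give the mirror picture.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!15] (1.6,-0.5)--(0,0)--(-1,0.9)--(-2.8,1.3)--(-1.4,2.4)--(0.5,1.7)--(1.5,1)--(3.2,0.3)--cycle;
\draw[very thick] (1.6,-0.5)--(0,0)--(-1,0.9)--(-2.8,1.3);
\draw[very thick] (3.2,0.3)--(1.5,1)--(0.5,1.7)--(-1.4,2.4);
\draw (1.6,-0.5)--(3.2,0.3) (0,0)--(1.5,1) (-1,0.9)--(0.5,1.7) (-2.8,1.3)--(-1.4,2.4);
\draw[dashed] (0,0) rectangle (1.5,1);
\node[below left] at (1.6,-0.5) {$b_{-1}$};
\node[below left] at (0,0) {$b_0$};
\node[below left] at (-1,0.9) {$b_1$};
\node[below left] at (-2.8,1.3) {$b_2$};
\node[above right] at (3.2,0.3) {$t_{-1}$};
\node[above right] at (1.5,1) {$t_0$};
\node[above right] at (0.5,1.7) {$t_1$};
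\node[above right] at (-1.4,2.4) {$t_2$};
\end{tikzpicture}
\caption{the strip of a left staircase and the rectangle around a rung}
\label{fig:strip}
\end{figure}

\begin{lemma}[homology detects sides]\label{lem:side}
Let $Q$ be a quadrangulation of any translation surface. A saddle connection $\delta$ with the same class in $H_1(X,\Sigma;\ZZ)$ as a side of $Q$ is a side of $Q$.
\end{lemma}

\begin{proof}
By symmetry, assume that the side is right-slanted. So is $\delta$, which has the same displacement. The group $H_1(X,\Sigma;\ZZ)$ is generated by the sides, with one relation for each quadrilateral, equating the two paths from its bottom to its top. Each of these paths has one side of each slant. So there are homomorphisms $\lambda,\rho:H_1(X,\Sigma;\ZZ)\to\ZZ$ which count the left-slanted and the right-slanted sides respectively, and $\lambda(\delta)=0$, $\rho(\delta)=1$. Note that $\rho$ is the intersection number with the sum of the core curves of the left staircases, as one checks on the sides.

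Cut $\delta$ where it crosses left-slanted sides. Each piece lifts to a segment of positive slope in a strip, with both ends on the boundary. It must go from the lower graph to the upper one, so it contributes $+1$ to $\rho(\delta)$. Hence there is only one piece, and $\delta$ lifts to a segment $[b_j,t_{j+m}]$. This segment is homotopic to the rung $[b_j,t_j]$ followed by the upper graph from $t_j$ to $t_{j+m}$. Therefore $m=\lambda(\delta)=0$ and $\delta$ is a rung.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stair}]
By Lemmas~\ref{lem:jordan}(iii) and~\ref{lem:side}, the involution $s$ permutes the sides of $Q$, hence also its quadrilaterals. Give $q_i$ the sign of $\Re d_i$. The quadrilaterals $q$ and $sq$ have parallel diagonals, so they have the same sign.

The sides $\gamma$ with $s\gamma\neq\gamma$ project to Jordan curves that meet only at $\infty$. Say that $n_\ell$ of these curves come from left-slanted sides and $n_r$ from right-slanted ones. By Euler's formula, any $m$ of them cut $S^2\setminus\{\infty\}$ into $m+1$ regions. Call \emph{faces} the $n_\ell+n_r+1$ regions cut out by all of them. The sign descends to the sphere, and by Lemma~\ref{lem:jordan}(i) it does not change across a side with $s\gamma=\gamma$. So each face has a sign.

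Suppose that no staircase is well slanted. Consider one of the $n_\ell+1$ regions cut out by the curves that come from left-slanted sides. It contains the projection of the interior of some quadrilateral. The same is then true for all quadrilaterals of its left staircase, since one can travel between them without meeting a left-slanted side. One of them is negative, so the region contains a negative face. Thus there are at least $n_\ell+1$ negative faces. In the same way, the right staircases give at least $n_r+1$ positive faces. But there are only $n_\ell+n_r+1$ faces.
\end{proof}

\begin{remark}
Theorems~\ref{thm:quad} and~\ref{thm:stair} provide sequences as in Theorem~\ref{thm:best}. Forward in time this is immediate. To go backwards, apply Theorem~\ref{thm:stair} to $X$ rotated by a quarter turn, as in~\cite[\S2.5]{DU}. The rotation exchanges the roles of the two diagonals of each quadrilateral. In the notation above, a move on the rotated surface thus replaces the rungs $[b_j,t_j]$ by $[b_{j+1},t_j]$, which is the inverse of a move on $X$.
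\end{remark}

\section{Best approximations, proof of Theorem~\ref{thm:best}}\label{sec:best}
In this section we show that a staircase move skips no best approximation and that no side stays forever. Property (H) is not needed.

\begin{lemma}[circumscribed rectangle]\label{lem:box}
Let $Q$ be a quadrangulation. If $v\in\Gamma_i$ satisfies $\Re\ell_i\leq\Re v\leq\Re r_i$ and $\Im v\leq\Im d_i$, then $v$ is one of $\ell_i$, $r_i$, $d_i$.
\end{lemma}

\begin{proof}
Since the graphs bounding a strip are decreasing, the closed rectangle with diagonal $[b_j,t_j]$ lies in the strip and meets its boundary only at $b_j$ and $t_j$ (Figure~\ref{fig:strip}). Using right staircases as well, we see that every side of $Q$ is the diagonal of a rectangle whose only singular points are the ends of that side. Attach to $q_i$ the outer halves of the rectangles of its four sides. This gives a rectangle circumscribed about $q_i$ whose only singular points are the vertices of $q_i$. The saddle connection $v$ starts at the bottom vertex and stays in this rectangle, so it ends at one of the other three.
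\end{proof}

\begin{lemma}[no side stays forever]\label{lem:change}
In the setting of Theorem~\ref{thm:best}, none of the sequences $(\ell_i^{(n)})$, $(r_i^{(n)})$ is eventually constant, either as $n\to+\infty$ or as $n\to-\infty$.
\end{lemma}

\begin{proof}
Fix one of the two directions of time. Let $I$ be the set of indices $i$ for which at least one of $\ell_i^{(n)}$, $r_i^{(n)}$ is eventually constant, and let $i\in I$. The triangle spanned by a wedge is embedded, so
\[
\Re r_i^{(n)}\,\Im\ell_i^{(n)}+\Im r_i^{(n)}\,|\Re\ell_i^{(n)}|\leq 2\area(X).
\]
Hence the other side of the wedge stays bounded and, by discreteness, takes finitely many values. Every change increases its imaginary part, so it is eventually constant too. By Lemma~\ref{lem:box}, the wedge determines $d_i$ as the lowest $v\in\Gamma_i$ with $\Re\ell_i<\Re v<\Re r_i$. So $q_i^{(n)}$ is eventually constant.

The $2|I|$ top sides of these quadrilaterals are then eventually constant sides of wedges, whose indices belong to $I$ by definition. They are therefore exactly the $2|I|$ bottom sides of the same quadrilaterals, which are thus glued only to each other. As $X\setminus\Sigma$ is connected, $I$ is empty or contains all indices. The latter is impossible, because every move changes a wedge.
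\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:best}]
By symmetry it is enough to consider $r^{(n)}=r_i^{(n)}$. Each $r^{(n)}$ is a best approximation by Lemma~\ref{lem:box}. At each change, $\Im r^{(n)}$ increases and $\Re r^{(n)}$ decreases, and both stay positive. By Lemma~\ref{lem:change} and discreteness, $\Im r^{(n)}\to\infty$ as $n\to+\infty$ and $\Re r^{(n)}\to\infty$ as $n\to-\infty$.

Let $v\in\Gamma_i$ be a right-slanted best approximation. For very negative $n$ we have $\Re r^{(n)}>\Re v$, hence $\Im r^{(n)}\leq\Im v$ because $r^{(n)}$ is a best approximation. So there is a largest $n$ with $\Im r^{(n)}\leq\Im v$. For this $n$ we have $r^{(n+1)}=d_i^{(n)}$ and $\Im v<\Im d_i^{(n)}$.

Suppose that $\Re v>\Re r^{(n)}$. Since $v$ is a best approximation, this forces $\Im r^{(n)}=\Im v$. For the same reason, no element of $\Gamma_i$ has its displacement in $(0,\Re v)\times(0,\Im v)$, so the segments issued from the starting point of $v$ in its quadrant sweep out a rectangle with diagonal $v$. Its top side contains the ends of both $v$ and $r^{(n)}$, which gives a horizontal saddle connection. Therefore $\Re v\leq\Re r^{(n)}$, and Lemma~\ref{lem:box} yields $v=r^{(n)}$.
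\end{proof}

\begin{thebibliography}{99}

\bibitem{Artigiani}
M.~Artigiani, \emph{Octagonal continued fraction and diagonal changes}, Rend. Istit. Mat. Univ. Trieste \textbf{53} (2021), Art.~9.

\bibitem{CFZ}
J.~Cassaigne, S.~Ferenczi and L.~Q.~Zamboni, \emph{Combinatorial trees arising in the study of interval exchange transformations}, European J. Combin. \textbf{32} (2011), 1428--1444.

\bibitem{DU}
V.~Delecroix and C.~Ulcigrai, \emph{Diagonal changes for surfaces in hyperelliptic components}, Geom. Dedicata \textbf{176} (2015), 117--174; arXiv:1310.1052.

\bibitem{Ferenczi}
S.~Ferenczi, \emph{Diagonal changes for every interval exchange transformation}, Geom. Dedicata \textbf{175} (2015), 93--124.

\bibitem{FZ}
S.~Ferenczi and L.~Q.~Zamboni, \emph{Structure of $K$-interval exchange transformations: induction, trajectories, and distance theorems}, J. Anal. Math. \textbf{112} (2010), 289--328.

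\bibitem{Gueritaud}
F.~Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. \textbf{9} (2016), 957--983; arXiv:1506.03387.

\bibitem{Keane}
M.~Keane, \emph{Interval exchange transformations}, Math. Z. \textbf{141} (1975), 25--31.

\bibitem{KZ}
M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem{Lindsey}
K.~Lindsey, \emph{Counting invariant components of hyperelliptic translation surfaces}, arXiv:1302.3282.

\bibitem{MT}
H.~Masur and S.~Tabachnikov, \emph{Rational billiards and flat structures}, Handbook of dynamical systems, Vol.~1A, North-Holland, 2002, 1015--1089.

\bibitem{NPS}
D.-M.~Nguyen, H.~Pan and W.~Su, \emph{Existence of closed geodesics through a regular point on translation surfaces}, arXiv:1712.09066.

\bibitem{Szyfer}
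N.~M.~I.~Szyfer, \emph{Discretizations of Teichm\"uller geodesic flow and enumeration of pseudo-Anosov diffeomorphisms}, Master thesis, arXiv:2410.01329.

\end{thebibliography}

\end{document}
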